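\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dist}{\texttt{dist}}
\newcommand{\mst}{\texttt{mst}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Lower Bound for Light Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin and Flics proved that the lightness of $(1+\eps)(2k-1)$-spanners must depend on $\eps$.
For constant $k$ and $\eps = \Theta(n^{-\frac{1}{2k-1}})$, and under the girth conjecture with parameter $k-1$, they gave $n$-node graphs on which these spanners have lightness
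$$\Omega\left(\eps^{-1/k} n^{1/k}\right).$$

We give a short, self-contained proof of their theorem.
It retains their idea of randomly splitting the nodes of a high-girth graph, but it needs no degree regularization, spanning cycle, spacers, or deletion step, and its probabilistic analysis is a single union bound.

For $k=2$, the same argument with a known algebraic splitting in place of the random one raises the lower bound on the lightness of $3$-spanners from $\Omega(n^{2/3})$ to $\Omega(n^{3/4})$.
\end{abstract}

\section{Introduction}

A \emph{spanner} is a subgraph that approximately preserves the distances of its host graph.
All graphs in this paper are undirected, with positive edge weights $w$.

\begin{definition} [Spanners~\cite{PS89}]
A spanning subgraph $H$ of $G$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if $\dist_H(x, y) \le t \cdot \dist_G(x, y)$ for every pair of nodes $x, y$.
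\end{definition}

Alth\"{o}fer et al.~\cite{ADDJS93} showed that $O(n^{1+1/k})$ edges always suffice for a $(2k-1)$-spanner of an $n$-node graph.
This cannot be improved if the following conjecture of Erd\H{o}s holds with parameter $k$.

\begin{conjecture} [Girth Conjecture~\cite{Erdos64}]
There are $n$-node graphs, for arbitrarily large $n$, that have $\Omega(n^{1+1/k})$ edges and girth (fewest edges in a cycle) greater than $2k$.
\end{conjecture}

The conjecture is known for $k \in \{1, 2, 3, 5\}$; see~\cite{Wenger91}.
We will be concerned with the weight of a spanner, measured against a minimum spanning tree (\mst{}).

\begin{definition} [Lightness]
A spanner $H$ of a connected graph $G$ has \emph{lightness}
$$\ell(H \mid G) := \frac{w(H)}{w(\mst(G))}.$$
\end{definition}

A sequence of upper bounds~\cite{ADDJS93, CDNS92, ENS15, CW18} led to the following one, due to Le and Solomon and reproved by Bodwin.

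\begin{theorem} [\cite{LS23, Bodwin25}] \label{thm:upper}
For every integer $k \ge 1$ and every $0 < \eps < 1$, each $n$-node graph has a $(1+\eps)(2k-1)$-spanner of lightness $O(\eps^{-1} n^{1/k})$.
\end{theorem}

\begin{table}[t]
\renewcommand*{\arraystretch}{1.4}
\begin{center}
\begin{tabular}{llll}
\textbf{Stretch} & \textbf{Lightness} & \textbf{Assumes} & \textbf{Source}\\
\hline
$(1+\eps)(2k-1)$ & $O(\eps^{-1} n^{1/k})$ & & \cite{LS23, Bodwin25}\\
\hline
$2k-1$ & $\Omega(n^{1/k})$ & $\texttt{GC}(k)$ & folklore\\
$(1+\eps)(2k-1)$, \ $\eps = \Theta(n^{-\frac{1}{2k-1}})$ & $\Omega(\eps^{-1/k} n^{1/k})$ & $\texttt{GC}(k-1)$ & \cite{BF25}, Section~\ref{sec:main}\\
$3(1+\eps)$, \ $n^{-1/4} \le \eps \le 1/4$ & $\Omega(\eps^{-1} n^{1/2})$ & & Section~\ref{sec:three}
\end{tabular}
\end{center}
\caption{\label{tbl:bounds} Bounds on lightness for constant $k$. We write $\texttt{GC}(j)$ for the girth conjecture with parameter~$j$.}
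\end{table}

Unweighted graphs of high girth account for the factor $n^{1/k}$, but say nothing about the factor $\eps^{-1}$ (see Table~\ref{tbl:bounds}).
Bodwin and Flics were the first to show that some dependence on $\eps$ is unavoidable.
Our purpose is to give a simpler proof of their theorem.

\begin{theorem} [Main Theorem, due to \cite{BF25}] \label{thm:main}
Fix an integer $k \ge 2$, and suppose that the girth conjecture holds with parameter $k-1$.
There is an infinite family of $n$-node weighted graphs $G$ such that, for $\eps = \Theta(n^{-\frac{1}{2k-1}})$, every $(1+\eps)(2k-1)$-spanner $H$ of $G$ satisfies
$$\ell(H \mid G) = \Omega\left(\eps^{-1/k} n^{1/k}\right) = \Omega\left(n^{\frac{2}{2k-1}}\right).$$
\end{theorem}

Our proof allows any choice of the constants in the $\Theta$.
The bound applies in particular to $(2k-1)$-spanners, and so it gives $\Omega(n^{2/3})$ for $3$-spanners.
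As a by-product, we improve this special case.

\begin{theorem} [Stretch Three] \label{thm:three}
For infinitely many $n$ and all $0 < \eps \le 1/4$, there is an $n$-node weighted graph $G$ whose $3(1+\eps)$-spanners all have lightness
$\Omega\left(\min\{n^{3/4},\ \eps^{-1} n^{1/2}\}\right)$.
\end{theorem}

Thus Theorem~\ref{thm:upper} is tight when $k = 2$ and $n^{-1/4} \le \eps \le 1/4$.

\subsection{Relationship to Prior Work and Technical Overview}

The starting point of our construction is that of Bodwin and Flics~\cite{BF25}, whose proof is the only earlier one we know.
They take a dense bipartite graph of girth at least $2k$, expand each node into a path of light edges called a \emph{cluster}, and attach each original edge, now heavy, to random nodes of its two clusters.
They then bound the expected number of short cycles through an edge.
We depart from their argument in three ways.

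\begin{enumerate}
\item \textbf{Cycles are counted by edges.}
The count in~\cite{BF25} extends paths one step at a time, and so the graph must first be made nearly regular.
We use instead that a $2k$-cycle is determined by two opposite edges, whatever the degrees are.
Bounds of this kind on the number of shortest cycles are classical; see Teo and Koh~\cite{TK92} and Subramanian~\cite{Sub95}.

\item \textbf{Only heavy edges run between clusters.}
In~\cite{BF25} the clusters lie on a light spanning cycle, and long spacers are inserted to keep this cycle from creating shortcuts.
We omit both.
The heavy edges already connect the clusters cheaply enough, and contracting the clusters now gives back exactly the original graph.

\item \textbf{One light edge exceeds the slack in the stretch.}
A short detour in~\cite{BF25} may take several steps inside clusters, and the ways of distributing these steps must be counted.
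With our weights it can take none.
A cycle is then harmful only if its random choices coincide at every node, an event whose probability is immediate.
\end{enumerate}

Finally, we show directly that half of the heavy edges lie in every spanner.
We therefore do not delete any cycles or pass through the weighted girth framework of Elkin, Neiman, and Solomon~\cite{ENS15}.
The extension to slowly growing $k$ that is discussed in~\cite{BF25} lies outside Theorem~\ref{thm:main}, and we do not pursue it.

\section{Lower Bound for Light Spanners} \label{sec:main}

This section contains the whole proof of Theorem~\ref{thm:main}.
Asymptotic notation may hide factors that depend on~$k$.

\subsection{The Base Graph}

\begin{lemma} \label{lem:base}
Under the girth conjecture with parameter $k-1$, there are arbitrarily large connected bipartite graphs $B$ of girth at least $2k$, with $r$ nodes and $m = \Theta(r^{\frac{k}{k-1}})$ edges.
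Each edge of such a graph lies on at most $m$ cycles of length $2k$.
\end{lemma}
\begin{proof}
Take an $r$-node graph of girth $> 2k-2$ with $\Omega(r^{\frac{k}{k-1}})$ edges.
A maximum cut contains at least half of them; keep $\Theta(r^{\frac{k}{k-1}})$ edges of this cut.
The result is bipartite, so its girth is at least $2k$.
Connect its components with fewer than $r$ bridges, which create no cycles.

Now fix an edge $(v_0, v_1)$.
We claim that a cycle $(v_0, v_1, \dots, v_{2k} = v_0)$ is determined by its opposite edge $\{v_k, v_{k+1}\}$, for which there are at most $m$ choices.
The bipartition tells us which end of that edge is $v_k$.
The rest of the cycle consists of a $v_1 \leadsto v_k$ path and a $v_{k+1} \leadsto v_0$ path, each with $k-1$ edges.
These are unique, since two such paths with the same ends would contain a cycle of length at most $2k-2$.
\end{proof}

\subsection{Lower Bound Construction}

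Let $B$ be as in Lemma~\ref{lem:base}, let $L$ be a positive integer, and let $0 < \eps \le \frac{1}{2k}$.

\begin{mdframed} [backgroundcolor=gray!20]
\textbf{Construction of $G$.}
\begin{itemize}
\item Replace each node $v$ of $B$ by a path $X_v$ on $L$ nodes, called a \emph{cluster}.
Its edges are \emph{light}, with weight $\delta := 2k\eps \le 1$.

\item Replace each edge $e = (u, v)$ of $B$ by one \emph{heavy} edge $e'$ of weight $1$, from a node of $X_u$ to a node of $X_v$.
Choose all $2m$ endpoints uniformly and independently.
\end{itemize}
\end{mdframed}

The graph $G$ has $n = rL$ nodes.
The clusters, together with the heavy edges of a spanning tree of $B$, form a spanning tree of $G$.
Hence
\begin{equation} \label{eq:mst}
w(\mst(G)) \le r(1 + \delta L).
\end{equation}

\subsection{Cycle Analysis}

Say that a cycle of $B$ \emph{survives} if its heavy edges form a cycle in $G$; that is, at each of its nodes $v$, its two edges chose the same endpoint in $X_v$.
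Call an edge of $B$ \emph{good} if it lies on no surviving $2k$-cycle.

\begin{lemma} \label{lem:forced}
If $e$ is good, then every $(1+\eps)(2k-1)$-spanner of $G$ contains $e'$.
\end{lemma}
\begin{proof}
Let $e = (u, v)$.
A spanner that omits $e'$ must join its endpoints by another path $P$, with
$$w(P) \le (1+\eps)(2k-1) < 2k-1+\delta.$$
Contracting the clusters turns the heavy edges of $P$ into a $u \leadsto v$ walk $W$ in $B - e$.
By the girth of $B$, every such walk has at least $2k-1$ edges.
So $P$ has at least $2k-1$ heavy edges, and it has no room for any further edge, since all weights are at least $\delta$.
Thus $P$ consists of exactly $2k-1$ heavy edges.
It follows that $W$ is a shortest $u \leadsto v$ walk in $B - e$, and hence a path.
Then $W + e$ is a $2k$-cycle whose heavy edges form the cycle $P + e'$, so $e$ is not good.
\end{proof}

\begin{lemma} \label{lem:half}
If $L^{2k} \ge 2m$, then for some choice of endpoints at least $m/2$ edges are good.
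\end{lemma}
\begin{proof}
A $2k$-cycle survives with probability $L^{-2k}$, since this requires an independent coincidence of probability $1/L$ at each of its nodes.
By Lemma~\ref{lem:base} and a union bound, an edge fails to be good with probability at most $m L^{-2k} \le 1/2$.
So at least $m/2$ edges are good in expectation.
\end{proof}

\subsection{Proof Wrapup}

\begin{proof} [Proof of Theorem~\ref{thm:main}]
Set $L := \lceil (2m)^{1/(2k)} \rceil$, so that
$$m = \Theta(L^{2k}), \qquad r = \Theta(L^{2k-2}), \qquad n = rL = \Theta(L^{2k-1}).$$
Take any $\eps = \Theta(n^{-\frac{1}{2k-1}}) = \Theta(1/L)$.
Then $\eps \le \frac{1}{2k}$ for large $n$, and $\delta L = O(1)$.
Choose the endpoints as in Lemma~\ref{lem:half}.
By Lemma~\ref{lem:forced}, every $(1+\eps)(2k-1)$-spanner $H$ has weight at least $m/2$.
Using \eqref{eq:mst} and $\eps^{-1} n = \Theta(L^{2k})$, we conclude that
\[
\ell(H \mid G) \ge \frac{m/2}{r(1+\delta L)} = \Omega(L^2) = \Omega\left(\eps^{-1/k} n^{1/k}\right). \qedhere
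\]
\end{proof}

If the girth conjecture supplies a graph for every large $r$, then the theorem holds for every large $n$.
Indeed, choose $r$ with $rL \le n$ and $rL = \Theta(n)$, and attach any missing nodes as leaves, using edges of total weight at most $1$.
Leaves create no new paths between old nodes, and they add at most $1$ to the weight of the \mst{}.

\section{A Sharper Bound for Stretch Three} \label{sec:three}

Inequality \eqref{eq:mst} and Lemma~\ref{lem:forced} hold however the endpoints are chosen.
When $k = 2$, an algebraic choice allows smaller clusters than a random one.
The choice below follows Axenovich and Martin~\cite{AM20}, who used an affine plane to split the nodes of a clique so that no $4$-cycle remains.

\begin{proof} [Proof of Theorem~\ref{thm:three}]
Let $q$ be a prime, and write $z_1, z_2 \in \F_q$ for the coordinates of $z \in \F_{q^2}$ in a fixed basis.
The nodes of $G$ are the points $(x, y)$ of the plane $\F_{q^2}^2$ and the lines $y = sx + t$, so $n = 2q^4$.
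A heavy edge joins each point to each line through it.
Group the points into clusters by the value of $(x, y_1)$ and the lines by the value of $(s, t_2)$, and join each cluster by a light path.
There are $q^3$ clusters of each kind, each of size $q$.

Exactly one heavy edge runs between any point cluster and any line cluster.
This is because, given $x, y_1, s, t_2$, the equation $y = sx + t$ has the unique solution
$$t_1 = y_1 - (sx)_1, \qquad y_2 = (sx)_2 + t_2.$$
So $G$ is an outcome of our construction with $k = 2$, $B = K_{q^3, q^3}$, and $L = q$.
No $4$-cycle survives, since two points lie on at most one common line, and therefore all $q^6$ edges of $B$ are good.
By Lemma~\ref{lem:forced} and \eqref{eq:mst}, every $3(1+\eps)$-spanner $H$ has
\[
\ell(H \mid G) \ge \frac{q^6}{2q^3(1 + 4\eps q)} \ge \frac{\min\{q^3,\ \eps^{-1} q^2\}}{10} = \Omega\left(\min\{n^{3/4},\ \eps^{-1} n^{1/2}\}\right). \qedhere
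\]
\end{proof}

\end{document}
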